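\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\mathsf e}
\DeclareMathOperator{\germ}{germ}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A direct proof of the representation theorem for clone algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\emph{Clone algebras} ($\mathsf{CA}$) were proposed by Bucciarelli and Salibra
as a one-sorted equational counterpart of clones. Their main theorem states that
every $\mathsf{CA}$ is isomorphic to an algebra of functions $A^\omega\to A$,
called a \emph{functional clone algebra} ($\mathsf{FCA}$), and that the variety
of $\mathsf{CA}$s is generated by the \emph{block algebras}, which encode clones
of finitary operations. Their proof passes through a relativized
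representation, an ultrapower, and a subdirect product indexed by all choice
functions on an ultrapower.

We replace these steps by one formula, adapting a device used by Feldman for
substitution algebras. The values of the representing functions are sequences
of elements of the given algebra, taken up to eventual equality, and the
verification is a single computation from the axioms. We also show that the
given algebra cannot in general serve as its own value domain.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The term operations of an algebra include the projections and can be composed
with one another; a set of finitary operations with these two properties is a
clone. The traditional axiomatisation of clones has one sort for each arity
(see \cite{T93}). Neumann \cite{N70} reduced the sorts to one by giving all
operations countably many arguments, at the price of a composition operator of
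infinite arity. His algebras have a representation in the style of Cayley: an
element $c$ acts as the function that composes $c$ with an infinite sequence of
arguments (see also \cite{BCDS24}).

The clone algebras of Bucciarelli and Salibra \cite{BS20,BS22} are both
one-sorted and finitary. They have constants $\e_1,\e_2,\dots$ and operators
$q_n$, where $q_n(c,d_1,\dots,d_n)$ is to be read as the simultaneous
substitution of $d_1,\dots,d_n$ for $\e_1,\dots,\e_n$ in $c$. The main theorem
of \cite{BS20} is the chain of equalities
\[
\mathsf{CA}=\mathbb I\,\mathsf{RCA}=\mathbb I\,\mathsf{FCA}
=\mathbb{HSP}(\mathsf{FiCA})=\mathbb{HSP}(\mathsf{BLK}),
\]
which relates clone algebras to the point-relativized functional, the
functional, the finite dimensional and the block algebras. The hard part is
$\mathsf{CA}\subseteq\mathbb I\,\mathsf{FCA}$. Since only finite substitutions
are available, Cayley's method evaluates an element only at the sequences that
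agree almost everywhere with $(\e_1,\e_2,\dots)$, whereas a member of an
$\mathsf{FCA}$ has to be defined at all sequences.

The argument of \cite[Section 9 and Appendix]{BS20} has four stages. A clone
algebra is represented as an $\mathsf{RCA}$; this is embedded into an ultrapower
of an $\mathsf{FCA}$; the ultrapower is decomposed subdirectly into
$\mathsf{FCA}$s, with one factor for each choice function; and products of
$\mathsf{FCA}$s are shown to be representable. The statement on block algebras
relies in addition on a separate representation theorem for finite dimensional
algebras. We know of no other proof. Later work quotes the result \cite{BCS25},
or enlarges the notion of $\mathsf{FCA}$ so that the first stage suffices
\cite{S22}.

In this paper we write the embedding down. Given a clone algebra $\mathbf C$,
let $A$ consist of the sequences of elements of $C$ up to eventual equality, and
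fix a representative $a(1),a(2),\dots$ of each $a\in A$, constant whenever
possible. Then $c\in C$ is represented by the function
\[
(s_1,s_2,\dots)\in A^\omega\ \longmapsto\
\text{the class of the sequence }
\big(q_n(c,s_1(n),\dots,s_n(n)):n\geq 1\big).
\]
A single choice of representatives is enough, because all the elements of
$\mathbf C$ are already told apart at the point $(\e_1,\e_2,\dots)$. None of the
four stages is needed, and neither is the representation of finite dimensional
algebras. The other equalities of the theorem follow in a few lines.

The closest earlier argument is due to Feldman \cite[Theorem 3.2]{F15}. He
represents a substitution algebra, in which variables are substituted one at a
time, over a reduced product with fixed representatives, constant whenever
possible. Our Lemma \ref{lem:embedding} follows the pattern of that proof.
Feldman has to assume that distinct elements are separated by substituting
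zero-dimensional elements, and a clone algebra may have no such elements. What
we add is the observation that, with simultaneous substitution, the device
applies to an arbitrary algebra as it stands, with no separation hypothesis and
no preliminary representation. Choice functions on ultrapowers are also used for
cylindric set algebras \cite{HMT85} and for lambda abstraction algebras
\cite{SG99}, the latter being the source cited in \cite{BS20}. Our two
preparatory lemmas are elementary and are essentially contained in \cite{BS20};
we prove them, so that nothing below depends on the results of these papers.

\subsection{Plan of the work}
Section \ref{sec:prelim} collects the definitions and checks that the concrete
algebras satisfy the axioms. Section \ref{sec:rep} proves the representation
theorem. Section \ref{sec:size}, which is not needed for the proof, shows that
some enlargement of the value domain is unavoidable.

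\section{Preliminaries}\label{sec:prelim}

We follow \cite{BS81} for universal algebra and \cite{BS20} for clone algebras.
In particular, $\omega=\{1,2,\dots\}$, $\tau$ is an arbitrary finitary type, and
$\mathbb I,\mathbb H,\mathbb S,\mathbb P$ are the usual class operators.

\subsection{Sequences and germs}
For $s\in A^\omega$ and $a_1,\dots,a_k\in A$ we put
\[
s[a_1,\dots,a_k]=(a_1,\dots,a_k,s_{k+1},s_{k+2},\dots).
\]
We write $r\equiv s$ if $r_n=s_n$ for all large $n$. The $\equiv$-class of a
sequence $(x_n:n\in\omega)$ is called its \emph{germ} and is denoted by
$\germ_n x_n$. The germ of the constant sequence of value $x$ is denoted by
$\bar x$; the map $x\mapsto\bar x$ is injective.

If $\mathbf D$ is an algebra of any finitary type, then $\equiv$ is a congruence
on the direct power $\mathbf D^\omega$. The quotient
$\mathbf D^*=\mathbf D^\omega/{\equiv}$ is the \emph{algebra of germs} of
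$\mathbf D$, that is, its reduced power modulo the cofinite filter.

\subsection{Clone algebras}

\begin{definition}
A \emph{clone $\tau$-algebra} $\mathbf C$ is a $\tau$-algebra $\mathbf C_\tau$
expanded by constants $\e_i$ $(i\geq1)$ and $(n+1)$-ary operations $q_n$
$(n\geq0)$, subject to the following identities, where
$\mathbf y=y_1,\dots,y_n$ and $\mathbf z=z_1,\dots,z_n$:
\begin{enumerate}
\item[(C1)] $q_n(\e_i,\mathbf y)=y_i$ for $i\leq n$;
\item[(C2)] $q_n(\e_i,\mathbf y)=\e_i$ for $i>n$;
\item[(C3)] $q_n(x,\e_1,\dots,\e_n)=x$;
\item[(C4)] $q_n(x,\mathbf y)=q_m(x,\mathbf y,\e_{n+1},\dots,\e_m)$ for $m>n$;
\item[(C5)] $q_n(q_n(x,\mathbf y),\mathbf z)
  =q_n(x,q_n(y_1,\mathbf z),\dots,q_n(y_n,\mathbf z))$;
\item[(C6)] $q_n(\sigma(x_1,\dots,x_k),\mathbf y)
  =\sigma(q_n(x_1,\mathbf y),\dots,q_n(x_k,\mathbf y))$ for $\sigma\in\tau$ of
  arity $k$.
\end{enumerate}
It is \emph{pure} if $\tau$ is empty. It is \emph{finite dimensional} if every
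$c\in C$ satisfies $q_n(c,\e_1,\dots,\e_{n-1},\e_{n+1})=c$ for all large $n$.
\end{definition}

We write $\mathsf{CA}_\tau$ for the variety of clone $\tau$-algebras and
$\mathsf{FiCA}_\tau$ for the class of its finite dimensional members.

\subsection{Functional clone algebras and block algebras}
Let $\mathbf A$ be a $\tau$-algebra and let $X\subseteq A^\omega$ be a
\emph{trace} in the sense of \cite{S22}, that is, a nonempty union of
$\equiv$-classes. The functions $X\to A$ form an algebra
$\mathbf O_{\mathbf A}(X)$ with the operations
\[
\begin{array}{rcl}
\e_i(s)&=&s_i,\\
q_k(\varphi,\psi_1,\dots,\psi_k)(s)&=&\varphi(s[\psi_1(s),\dots,\psi_k(s)]),\\
\sigma(\psi_1,\dots,\psi_k)(s)&=&\sigma^{\mathbf A}(\psi_1(s),\dots,\psi_k(s)).
\end{array}
\]
Let $B_{\mathbf A}$ be the set of functions $A^\omega\to A$ of the form
$f^\top(s)=f(s_1,\dots,s_m)$, where $m\geq 0$ and $f:A^m\to A$.

\begin{lemma}\label{lem:sound}
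\begin{itemize}
\item[(i)] $\mathbf O_{\mathbf A}(X)$ is a clone $\tau$-algebra.
\item[(ii)] $B_{\mathbf A}$ is the universe of a finite dimensional subalgebra
$\mathbf B_{\mathbf A}$ of $\mathbf O_{\mathbf A}(A^\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\psi=\psi_1,\dots,\psi_n$ define $\hat\psi:X\to X$ by
$\hat\psi(s)=s[\psi_1(s),\dots,\psi_n(s)]$, so that
$q_n(\varphi,\psi)=\varphi\circ\hat\psi$. Reading off the coordinates of
$\hat\psi(s)$ gives (C1) and (C2). The map $\hat\psi$ is the identity when
$\psi=\e_1,\dots,\e_n$, and it is unchanged when $\e_{n+1},\dots,\e_m$ are
appended to $\psi$; this gives (C3) and (C4). For a second $n$-tuple $\chi$ we
have $\hat\psi(\hat\chi(s))=s[\psi_1(\hat\chi(s)),\dots,\psi_n(\hat\chi(s))]$,
which gives (C5). Finally, (C6) holds because $\sigma$ is computed pointwise.

(ii) Clearly $\e_i\in B_{\mathbf A}$. If $\varphi,\psi_1,\dots,\psi_k$ are
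determined by the first $m$ coordinates of their argument, then so are
$q_k(\varphi,\psi_1,\dots,\psi_k)$ and $\sigma(\psi_1,\dots,\psi_k)$. Moreover,
$q_n(\varphi,\e_1,\dots,\e_{n-1},\e_{n+1})=\varphi$ for $n>m$, since this
substitution alters only the $n$-th coordinate.
\end{proof}

\begin{definition}
For a $\tau$-algebra $\mathbf A$, called the \emph{value domain},
\begin{itemize}
\item a \emph{functional clone algebra} is a subalgebra of
$\mathbf O_{\mathbf A}(A^\omega)$;
\item a \emph{point-relativized functional clone algebra} is a subalgebra of
$\mathbf O_{\mathbf A}(A^\omega_r)$, where $r\in A^\omega$ and
$A^\omega_r=\{s\in A^\omega:s\equiv r\}$;
\item a \emph{block algebra} is a subalgebra of $\mathbf B_{\mathbf A}$.
\end{itemize}
The three classes are denoted by $\mathsf{FCA}_\tau$, $\mathsf{RCA}_\tau$ and
$\mathsf{BLK}_\tau$, respectively.
\end{definition}

In \cite{BS20} a block algebra is required to contain $(\sigma^{\mathbf A})^\top$
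rather than to be closed under $\sigma$. The two conditions agree, because
$(\sigma^{\mathbf A})^\top=\sigma(\e_1,\dots,\e_k)$ and
$\sigma(\psi_1,\dots,\psi_k)=q_k((\sigma^{\mathbf A})^\top,\psi_1,\dots,\psi_k)$.

\section{The Representation Theorem}\label{sec:rep}

In this section we prove the theorem of Bucciarelli and Salibra.

\begin{theorem}\label{thm:main}
For every type $\tau$,
\[
\mathsf{CA}_\tau=\mathbb I\,\mathsf{RCA}_\tau=\mathbb I\,\mathsf{FCA}_\tau
=\mathbb{HSP}(\mathsf{FiCA}_\tau)=\mathbb{HSP}(\mathsf{BLK}_\tau).
\]
\end{theorem}

The idea is the following.
\begin{itemize}
\item Substituting only the first $n$ terms of a sequence gives a
representation that is correct up to level $n$ (Lemma \ref{lem:trunc}).
\item Taking germs as $n$ grows gives a representation that is correct at all
levels (Lemma \ref{lem:embedding}).
\end{itemize}
Throughout the section $\mathbf C$ is a clone $\tau$-algebra and
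$\epsilon=(\e_1,\e_2,\dots)\in C^\omega$.

\subsection{Truncations}
For $n\in\omega$ define $T_n:C\to B_{\mathbf C_\tau}$ by
\[
T_n(c)(u)=q_n(c,u_1,\dots,u_n)\qquad(c\in C,\ u\in C^\omega).
\]

\begin{lemma}\label{lem:trunc}
We have $T_n(c)(\epsilon)=c$ for all $c\in C$. The map $T_n$ preserves every
$\sigma\in\tau$, and it preserves $\e_k$ and $q_k$ for $k\leq n$.
\end{lemma}

\begin{proof}
The first assertion is (C3), the preservation of $\sigma$ is (C6), and that of
$\e_k$ is (C1). For $q_k$, put $\mathbf d=d_1,\dots,d_k$ and
$\mathbf u=u_1,\dots,u_n$. Then
\[
\begin{array}[b]{lll}
T_n(q_k(c,\mathbf d))(u)
&=_{(C4)}& q_n(q_n(c,\mathbf d,\e_{k+1},\dots,\e_n),\mathbf u)\\
&=_{(C5),(C1)}& q_n(c,q_n(d_1,\mathbf u),\dots,q_n(d_k,\mathbf u),
  u_{k+1},\dots,u_n)\\
&=& T_n(c)\big(u[T_n(d_1)(u),\dots,T_n(d_k)(u)]\big).
\end{array}\qedhere
\]
\end{proof}

\subsection{The embedding}
Let $\mathbf A=(\mathbf C_\tau)^*$ be the algebra of germs of $\mathbf C_\tau$.
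Choose once and for all a representative $(a(n):n\in\omega)$ of each $a\in A$,
taking the constant sequence of value $c$ when $a=\bar c$. For $s\in A^\omega$
and $n\in\omega$ put
\[
s^n=(s_1(n),s_2(n),\dots)\in C^\omega,
\]
and define $\Phi(c):A^\omega\to A$ by
\begin{equation}\label{eq:phi}
\Phi(c)(s)=\germ_n T_n(c)(s^n)=\germ_n q_n(c,s_1(n),\dots,s_n(n)).
\end{equation}
Finally, let $r=(\bar\e_1,\bar\e_2,\dots)\in A^\omega$.

\begin{lemma}\label{lem:embedding}
The map $\Phi$ is a homomorphism from $\mathbf C$ into
$\mathbf O_{\mathbf A}(A^\omega)$, and $\Phi(c)(r)=\bar c$ for all $c\in C$.
In particular, $\Phi$ is injective.
\end{lemma}

\begin{proof}
By the choice of representatives, $r^n=\epsilon$ for every $n$. Hence
$\Phi(c)(r)=\bar c$ by Lemma \ref{lem:trunc}. Now let $s\in A^\omega$ and
$\mathbf d=d_1,\dots,d_k\in C$. The same lemma gives
$\Phi(\e_i)(s)=\germ_n s_i(n)=s_i$ and, for $\sigma\in\tau$ of arity $k$,
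\[
\begin{array}{lll}
\Phi(\sigma(\mathbf d))(s)
&=&\germ_n\sigma(T_n(d_1)(s^n),\dots,T_n(d_k)(s^n))\\
&=&\sigma^{\mathbf A}(\Phi(d_1)(s),\dots,\Phi(d_k)(s)).
\end{array}
\]

It remains to treat $q_k$. Put $t=s[\Phi(d_1)(s),\dots,\Phi(d_k)(s)]$. For $i>k$
we have $t_i=s_i$, so $t_i(n)=s_i(n)$ for \emph{all} $n$. For each of the
finitely many $i\leq k$, the sequences $t_i(n)$ and $T_n(d_i)(s^n)$ have the same
germ $t_i$, so they agree for all large $n$. Therefore
\begin{equation}\label{eq:key}
t^n=s^n[T_n(d_1)(s^n),\dots,T_n(d_k)(s^n)]\quad\text{for all large $n$}.
\end{equation}
By Lemma \ref{lem:trunc} and (\ref{eq:key}),
$T_n(q_k(c,\mathbf d))(s^n)=T_n(c)(t^n)$ for all large $n$. Taking germs,
\[
\Phi(q_k(c,\mathbf d))(s)=\Phi(c)(t)
=q_k(\Phi(c),\Phi(d_1),\dots,\Phi(d_k))(s).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:sound}, the classes $\mathsf{RCA}_\tau$, $\mathsf{FCA}_\tau$
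and $\mathsf{BLK}_\tau\subseteq\mathsf{FiCA}_\tau$ lie in the variety
$\mathsf{CA}_\tau$. So it is enough to show that $\mathbf C$ belongs to
$\mathbb I\,\mathsf{FCA}_\tau$, to $\mathbb I\,\mathsf{RCA}_\tau$ and to
$\mathbb{HSP}(\mathsf{BLK}_\tau)$.

The first membership is Lemma \ref{lem:embedding}.

For the second, restriction of functions is a homomorphism
$\mathbf O_{\mathbf A}(A^\omega)\to\mathbf O_{\mathbf A}(A^\omega_r)$, because the
operations of the two algebras are given by the same formulas. Its composite
with $\Phi$ is still injective, since $\Phi(c)(r)=\bar c$.

For the third, let $\mathbf B=\mathbf B_{\mathbf C_\tau}$. By Lemma
\ref{lem:trunc}, every $T_n$ is injective and each basic operation is preserved
by $T_n$ for all large $n$. Thus $c\mapsto\germ_n T_n(c)$ embeds $\mathbf C$ into
$\mathbf B^*$. Since $\mathbf B^*$ is a quotient of a power of the block algebra
$\mathbf B$, the variety $\mathbb{HSP}(\mathsf{BLK}_\tau)$ contains
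$\mathbf C$.\qed

\begin{remark}
The map $\Phi$ extends the relativized representation of \cite{BS20}, whose
value domain is $\mathbf C_\tau$. Indeed, if $u\in C^\omega$ and
$u\equiv\epsilon$, then by (C4) the sequence $q_n(c,u_1,\dots,u_n)$ has an
eventual value $d$, and $\Phi(c)(\bar u_1,\bar u_2,\dots)=\bar d$.
\end{remark}

\section{The size of the value domain}\label{sec:size}

The value domain in (\ref{eq:phi}) has at most $|C|^{\aleph_0}$ elements. In this
section we show that it cannot be replaced by $C$, so that no Cayley
representation on all of $C^\omega$ is available in general, and that the bound
is attained by a countable algebra.

\begin{proposition}
\begin{itemize}
\item[(i)] There is a countable pure clone algebra that is not isomorphic to any
$\mathsf{FCA}$ with a finite or countable value domain.
\item[(ii)] Let $\tau$ consist of unary symbols $\sigma_1,\sigma_2,\dots$. There is
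a countable clone $\tau$-algebra that is not isomorphic to any $\mathsf{FCA}_\tau$
with a value domain of fewer than $2^{\aleph_0}$ elements.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Y=\{0,1\}^\omega$. In both parts $\mathbf C$ will be a finitely generated
algebra of functions $Y^\omega\to Y$ in a countable type, and so it will be
countable. Let $\Psi$ be any embedding of $\mathbf C$ into some
$\mathbf O_{\mathbf A}(A^\omega)$. Since $\e_1\neq\e_2$ in $\mathbf C$, we have
$|A|\geq2$.

(i) Let $\delta:Y^\omega\to Y$ be Cantor's diagonal function, so that
$\delta(s)\neq s_i$ for all $s$ and $i$. Let $\chi(s)=s_3$ if $s_1=s_2$, and
$\chi(s)=s_4$ otherwise. In the pure algebra $\mathbf C$ generated by $\delta$
and $\chi$ we have, for every $i$,
\[
q_4(\chi,\e_i,\e_i,\e_1,\e_2)=\e_1,\qquad q_4(\chi,\delta,\e_i,\e_1,\e_2)=\e_2.
\]
If $|A|\leq\aleph_0$, take $s\in A^\omega$ listing all of $A$, with $s_1\neq s_2$.
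Then $\Psi(\delta)(s)=s_i$ for some $i$. Applying $\Psi$ to the two equalities
and evaluating at $s$ gives $s_1=\Psi(\chi)(s[s_i,s_i,s_1,s_2])=s_2$, a
contradiction.

(ii) Fix a bijection $\pi:Y^\omega\to Y$ and interpret $\sigma_i$ on $Y$ by
$\sigma_i(\pi(s))=s_i$. In the clone $\tau$-algebra $\mathbf C$ generated by
$\pi$ we have $\sigma_i(\pi)=\e_i$. Hence
$\sigma_i^{\mathbf A}(\Psi(\pi)(s))=s_i$ for all $i$ and all $s\in A^\omega$. So
$\Psi(\pi):A^\omega\to A$ is injective, and $|A|\geq2^{\aleph_0}$.
\end{proof}

\section*{Conclusions}

All parts of Theorem \ref{thm:main} come from the truncations $T_n$. Germs of
their values give the functional and the point-relativized representations, and
germs of the truncations themselves give the generation by block algebras. The
one point requiring care is (\ref{eq:key}), which holds because a finite
substitution changes only finitely many of the chosen representatives. The proof
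of the theorem uses the axiom of choice only to select these representatives; we
do not know whether it can be avoided.

\begin{thebibliography}{99}

\bibitem{BCDS24}
A.~Bucciarelli, P.-L.~Curien, A.~De~Faveri and A.~Salibra,
\emph{Birkhoff-style theorems through infinitary clone algebras},
arXiv:2411.16386 (2024).

\bibitem{BCS25}
A.~Bucciarelli, P.-L.~Curien and A.~Salibra,
\emph{From clones to cm-monoids}, arXiv:2501.14799 (2025).

\bibitem{BS20}
A.~Bucciarelli and A.~Salibra,
\emph{An algebraic theory of clones with an application to a question of
Birkhoff and Maltsev}, arXiv:2010.14461 (2020).

\bibitem{BS22}
A.~Bucciarelli and A.~Salibra,
\emph{An algebraic theory of clones}, Algebra Universalis \textbf{83} (2022).
Journal version of \cite{BS20}; our comparisons refer to \cite{BS20}.

\bibitem{BS81}
S.~Burris and H.~P.~Sankappanavar,
\emph{A Course in Universal Algebra}, Springer, New York, 1981.

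\bibitem{F15}
N.~Feldman,
\emph{Functional representation of substitution algebras},
arXiv:1503.01174 (2015).

\bibitem{HMT85}
L.~Henkin, J.~D.~Monk and A.~Tarski,
\emph{Cylindric Algebras, Part II}, North-Holland, Amsterdam, 1985.

\bibitem{N70}
W.~D.~Neumann,
\emph{Representing varieties of algebras by algebras},
J. Austral. Math. Soc. \textbf{11} (1970), 1--8.

\bibitem{S22}
A.~Salibra, \emph{Universal clone algebra}, arXiv:2203.14054 (2022).

\bibitem{SG99}
A.~Salibra and R.~Goldblatt,
\emph{A finite equational axiomatization of the functional algebras for the
lambda calculus}, Inform. and Comput. \textbf{148} (1999), 71--130.

\bibitem{T93}
W.~Taylor, \emph{Abstract clone theory}, in: Algebras and Orders, Kluwer,
Dordrecht, 1993, 507--530.

\end{thebibliography}

\end{document}
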